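\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TC}{\mathsf{TC}}
\newcommand{\TCD}{\mathsf{TC}^{\mathcal D}}
\newcommand{\UTC}{\widetilde{\mathsf{TC}}{}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\secat}{\mathsf{secat}}
\newcommand{\usec}{\widetilde{\mathsf{secat}}{}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{The Optimal Connectivity-Dimensional Bound for Topological Complexity}
\author{Claude}
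\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55M30; Secondary 55S40}
\keywords{topological complexity, sectional category, fundamental group}

\begin{abstract}
Farber, Grant, Lupton and Oprea bounded $\TC(X)$ in terms of the $\mathcal D$-topological complexity $m=\TCD(X)$, the dimension $d$ of $X$ and the connectivity $k$ of its universal cover. We find the best bound in these three numbers:
$$\TC(X)\le m+\min\left\{\fl{\frac{2d-m}{k+1}},\ 2\fl{\frac{d}{k+1}}\right\}.$$
It is attained for all possible $d$, $k$ and $m$, and for $m\ge1$ every value between $m$ and the bound occurs. In particular, $\TC(X)\le \dim X+\frac12\TC(\pi_1(X))$ for every connected complex $X$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The topological complexity $\TC(X)$, introduced by Farber \cite{Far}, measures how many continuous rules are needed to plan motions in a configuration space $X$. Exact values are hard to obtain, and a basic problem is to estimate $\TC(X)$ from the dimension and the fundamental group of $X$.

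The \emph{sectional category} $\secat(p)$ of a fibration $p\colon E\to B$ is the least $n$ such that $B$ is a union of $n+1$ open sets over each of which $p$ has a continuous section. For the end-point fibration $X^I\to X\times X$ this number is $\TC(X)$, and for the based path fibration it is the Lusternik--Schnirelmann category $\cat(X)$. Two coverings give smaller invariants. The universal cover $\tilde X\to X$ gives $\cat_1(X)$. The cover of $X\times X$ belonging to the diagonal subgroup of $\pi\times\pi$, where $\pi=\pi_1(X)$, gives the \emph{$\mathcal D$-topological complexity} $\TCD(X)$ of \cite{FGLO1}. It is at most $\TC(\pi)=\TC(K(\pi,1))$.

Dranishnikov \cite{Dr2} proved that $\TC(X)\le\TC(\pi)+\dim X$. Farber, Grant, Lupton and Oprea refined this using an invariant $\UTC(X)$, which we recall in \S\ref{sec:tower}.

\begin{introtheorem}[\cite{FGLO2}]\label{thm:FGLO}
One has $\TC(X)\le\TCD(X)+\UTC(X)$. If $X$ is a $d$-dimensional complex and $\tilde X$ is $k$-connected, then
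$$\TC(X)\le \TCD(X)+\left\lceil\frac{2d-k}{k+1}\right\rceil=\TCD(X)+\fl{\frac{2d}{k+1}}.$$
\end{introtheorem}

Paul and Sen \cite{PS} extended Theorem \ref{thm:FGLO} to sequential topological complexity. For category, a stronger estimate was found by Dranishnikov.

\begin{introtheorem}[{\cite[Theorem 4.5]{Dr3}}]\label{thm:Dr}
If $X$ is a $d$-dimensional complex and $\tilde X$ is $k$-connected, then $\cat(X)\le (k\,\cat_1(X)+d)/(k+1)$.
\end{introtheorem}

Applied to $X\times X$, this gives
\begin{equation}\label{eq:viacat}
\TC(X)\le\cat(X\times X)\le\frac{k\,\cat_1(X\times X)+2d}{k+1}.
\end{equation}
Here $\cat_1(X\times X)\ge\TCD(X)$, and for a torus the first number is twice the second.

In this paper we improve both parts of Theorem \ref{thm:FGLO}, as well as \eqref{eq:viacat}. We write $\UTC^{(e)}(X)$ for the number obtained by requiring the open sets in the definition of $\UTC(X)$ to cover only the $e$-skeleton of $X\times X$. Thus $\UTC^{(e)}(X)\le\UTC(X)$.

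\begin{introtheorem}\label{thm:main}
Let $X$ be a connected CW complex of dimension $d$ and let $m=\TCD(X)$. Then
\begin{equation}\label{eq:skel}
\TC(X)\le m+\UTC^{(2d-m)}(X).
\end{equation}
If $\tilde X$ is $k$-connected, where $k\ge1$, then
\begin{equation}\label{eq:main}
\TC(X)\le m+\min\left\{\fl{\frac{2d-m}{k+1}},\ 2\fl{\frac{d}{k+1}}\right\}.
\end{equation}
\end{introtheorem}

Since $k=1$ is always allowed, every connected complex satisfies
\begin{equation}\label{eq:half}
\TC(X)\le\dim X+\fl{\tfrac12\TCD(X)}\le\dim X+\fl{\tfrac12\TC(\pi)}.
\end{equation}
This halves the contribution of the fundamental group in \cite{Dr2,FGLO2}. Our second result says that no better bound in terms of $d$, $k$ and $m$ exists.

\begin{introtheorem}\label{thm:optimal}
Let $d,k\ge1$ and $0\le m\le 2d$. Some finite connected $d$-dimensional complex $X$ with $k$-connected universal cover and $\TCD(X)=m$ gives equality in \eqref{eq:main}. If $m\ge1$, then an integer $t$ is the topological complexity of such a complex if and only if
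$$m\le t\le m+\min\left\{\fl{\frac{2d-m}{k+1}},\ 2\fl{\frac{d}{k+1}}\right\}.$$
\end{introtheorem}

For instance, the largest topological complexity of a complex of dimension $d\ge n$ with fundamental group $\Z^n$ is exactly $d+\fl{n/2}$. Theorems \ref{thm:FGLO} and \ref{thm:Dr} give only $d+n$.

The first term of the minimum in \eqref{eq:main} is the analogue of Theorem \ref{thm:Dr}, which suggested it. Some extreme cases of this term were known. Garc\'ia Calcines and Vandembroucq \cite[Theorem 3(a)]{GV} showed that $\TC(X)\le\TC(Y)$ if there is a map $X\to Y$ which is sufficiently connected relative to $\dim X$. Espinosa Baro, Farber, Mescher and Oprea \cite[Theorem 7.10]{EFMO} compared $\TC$ with $\TCD$ under a connectivity hypothesis on $\tilde X$. We know their theorem only through its use in \cite{KM}, where it yields this estimate with $k=d-1$ for the Milnor constructions $B_dG$, and we claim no priority for any overlap with it.

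We also prove the sequential bound
$$\TC_r(X)\le m+\fl{\frac{rd-m}{k+1}},\qquad m=\TCD_r(X),$$
and show that it is attained in every dimension $d\ge m/r$ once $m\ge r(r-1)(k+1)$. For $r\ge3$ we do not determine the optimum for the remaining values of $m$. In \S\ref{sec:general} we replace the covering by an arbitrary fibration. The resulting inequality contains Theorem \ref{thm:Dr} and the result of \cite{GV} just mentioned.

\section{The $\mathcal D$-Topological Complexity and Its Sequential Version}\label{sec:prelim}

Fibrations are surjective Hurewicz fibrations, and $(-1)$-connected means nonempty. Products of complexes carry the CW topology, and fibrations over them are pulled back accordingly. By \cite{Mi2} this changes no homotopy type, and hence no sectional category. We use two standard facts about triangulations. A $d$-dimensional CW complex is homotopy equivalent to a $d$-dimensional simplicial complex \cite[Theorem 2C.5]{Hat}. Given an open cover of a simplicial complex, there is a subdivision whose closed vertex stars refine it \cite[Theorem 16.4]{Mun}.

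Let $X$ be a connected CW complex with fundamental group $\pi$ and let $r\ge2$. Evaluating a path at $r$ equally spaced times gives a fibration $X^I\to X^r$, whose sectional category is $\TC_r(X)$ \cite{Ru1}. It factors as
\begin{equation}\label{eq:pathtower}
X^I\xrightarrow{\ p\ }\tilde X^r/\pi\xrightarrow{\ q\ }X^r ,
\end{equation}
where $\pi$ acts diagonally and $p$ evaluates a lift of the path. The map $q$ is a covering, and $p$ is a fibration with fibre homotopy equivalent to $(\Omega\tilde X)^{r-1}$. One sets $\TCD_r(X)=\secat(q)$. The subscript is omitted when $r=2$.

We need the following properties; see \cite[\S2]{FGLO2} and \cite[\S3]{PS} for the first three, and \cite{Far,Ru1} for the last.
\begin{enumerate}
\item[(a)] $\TCD_r(X)\le\TC_r(X)$, with equality if $X$ is aspherical.
\item[(b)] If a map $X\to Y$ induces an isomorphism of fundamental groups, then $\TCD_r(X)\le\TCD_r(Y)$.
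\item[(c)] $\cat_1(X)\le\TCD(X)\le\cat_1(X\times X)$.
\item[(d)] Let $\F$ be a field, and call a class in $H^*(X^r;\F)$ a \emph{zero-divisor} if it vanishes on the diagonal. If some product of $n$ zero-divisors is nonzero, then $\TC_r(X)\ge n$.
\end{enumerate}

\section{Towers over a Covering and the Invariant $\UTC^{(e)}(X)$}\label{sec:tower}

In this section $B$ is a finite dimensional CW complex and
$$E\xrightarrow{\ p\ }\overline B\xrightarrow{\ q\ }B$$
is a tower in which $q$ is a covering and $p$ is a fibration.

\begin{definition}
An open set $V\subset B$ is \emph{admissible} if $p$ has a section over $q^{-1}(V)$. For $e\ge0$, let $\usec^{(e)}(p,q)$ be the least $l$ such that the skeleton $B^{(e)}$ is contained in the union of $l+1$ admissible open sets. For the tower \eqref{eq:pathtower} with $r=2$ we denote this number by $\UTC^{(e)}(X)$.
\end{definition}

When $e\ge\dim B$ these are the invariants $\usec$ and $\UTC(X)$ of \cite{FGLO2}.

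Open subsets and disjoint unions of admissible open sets are admissible. Suppose that $V$ deformation retracts onto $L$ and that $p$ has a section over $q^{-1}(L)$. The deformation lifts to $\overline B$, so the homotopy lifting property of $p$ shows that $V$ is admissible. In particular, an open set which deformation retracts onto a discrete set is admissible.

\begin{lemma}\label{lem:invariance}
The number $\usec^{(e)}(p,q)$ is unchanged when the tower is pulled back along a homotopy equivalence of CW complexes. In particular, it does not depend on the cell structure of $B$.
\end{lemma}

\begin{proof}
Homotopic maps $B'\to B$ induce isomorphic coverings of $B'$, and fibre homotopy equivalent fibrations over these coverings. The two induced towers therefore have the same admissible sets. For a cellular map, preimages of admissible sets covering $B^{(e)}$ are admissible and cover the $e$-skeleton of $B'$. By cellular approximation, no pullback increases $\usec^{(e)}$. Now apply this to a homotopy equivalence and to its inverse.
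\end{proof}

\begin{theorem}\label{thm:skeletal}
Let $d=\dim B$ and $m=\secat(q)$. Then $m\le d$ and
$$\secat(q\circ p)\le m+\usec^{(d-m)}(p,q).$$
\end{theorem}

The proof uses two lemmas on open covers from the Appendix. The idea is that $i+1$ of the local sections of $q$ compete with each other only on a subcomplex of codimension $i$, and fewer admissible sets are needed there.

\begin{proof}
By Lemma \ref{lem:invariance} we may take $B$ to be a simplicial complex $K$. Lemma \ref{lem:stars} with $k=0$ shows that $m\le d$.

Choose an open cover $U_0,\dots,U_m$ of $B$ with a section of $q$ over each set. After subdividing $K$, we may give each vertex $v$ a colour $f(v)\in\{0,\dots,m\}$ so that the star of $v$ lies in $U_{f(v)}$. Let $t_v$ be the barycentric coordinate of $v$ and put
$$\alpha_i(x)=\max\{t_v(x): f(v)=i\},$$
with $\alpha_i=0$ if the colour $i$ is not used. The function $\alpha_i$ is continuous and vanishes outside $U_i$. Let $S(x)$ be the set of indices $i$ for which $\alpha_i(x)$ is largest, and let $M$ be the barycentric subdivision of $K$. We claim that
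\begin{equation}\label{eq:codim}
|S(x)|=i+1\quad\Longrightarrow\quad x\in M^{(d-i)}.
\end{equation}
Indeed, let $x$ be interior to the simplex of $M$ given by a chain $\sigma_0\subsetneq\dots\subsetneq\sigma_n$ of simplices of $K$. The largest of the numbers $t_v(x)$ occurs exactly at the vertices of $\sigma_0$. Hence $S(x)$ is the set of colours of these vertices, and $\dim\sigma_0\ge i$. Since $\dim\sigma_0+n\le d$, we get $n\le d-i$.

Let $l=\usec^{(d-m)}(p,q)$. By Lemma \ref{lem:invariance} there are admissible open sets $V_0,\dots,V_l$ covering $M^{(d-m)}$. Apply Lemma \ref{lem:stars} to $M$ with $k=0$. It gives admissible open sets $N_j$ such that $N_j$ contains the interior of every $j$-simplex of $M$ and misses $M^{(j-1)}$. Thus
$$V_0,\ \dots,\ V_l,\ N_{d-m+1},\ \dots,\ N_d$$
is an admissible cover of $B$. For $0\le i\le m$, a point of $M^{(d-i)}$ lies in at most $l+1+m-i$ of these sets.

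Let $\{\beta_j\}$ be a partition of unity subordinate to this cover, and let $T(x)$ be the set of indices $j$ for which $\beta_j(x)$ is largest. If $|S(x)|=i+1$, then \eqref{eq:codim} gives $|T(x)|\le l+1+m-i$. Therefore
$$|S(x)|+|T(x)|\le m+l+2\qquad\text{for all }x\in B.$$
By Lemma \ref{lem:product}, $B$ is covered by $m+l+1$ open sets, each a disjoint union of admissible open sets $W$ over which $q$ has a section. Composing such a section with a section of $p$ over $q^{-1}(W)$ gives a section of $q\circ p$ over $W$. Hence $\secat(q\circ p)\le m+l$.
\end{proof}

For the tower \eqref{eq:pathtower} with $r=2$, Theorem \ref{thm:skeletal} is the inequality \eqref{eq:skel}.

\section{The Connectivity-Dimensional Bound}\label{sec:bound}

\begin{proposition}\label{prop:conn}
If the fibres of $p$ are $(k-1)$-connected, then $\usec^{(e)}(p,q)\le\fl{e/(k+1)}$.
\end{proposition}

\begin{proof}
We may assume that $B$ is simplicial. Take the sets $L_j\subset N_j$ of Lemma \ref{lem:stars}. The complex $q^{-1}(L_j)$ has dimension at most $k$, so $p$ has a section over it by obstruction theory. Thus each $N_j$ is admissible, and those with $j\le\fl{e/(k+1)}$ cover $B^{(e)}$.
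\end{proof}

\begin{theorem}\label{thm:seq}
Let $X$ be a connected $d$-dimensional CW complex with $k$-connected universal cover, let $r\ge2$, and let $m=\TCD_r(X)$. Then
$$\TC_r(X)\le m+\fl{\frac{rd-m}{k+1}}.$$
\end{theorem}

\begin{proof}
In \eqref{eq:pathtower} the base has dimension $rd$ and the fibre of $p$ is $(k-1)$-connected. Combine Theorem \ref{thm:skeletal} with Proposition \ref{prop:conn}.
\end{proof}

\begin{example}
Let $X=\RP^n$ with $n$ even. Then $\UTC(X)=2$ and $m=\TCD(X)=\TC(X)$ by \cite{FGLO2}, so the first inequality of Theorem \ref{thm:FGLO} is off by two. By \cite{FTY}, $m$ is the immersion dimension of $\RP^n$, so $2n-m\le n-1$. Proposition \ref{prop:conn} with $k=n-1$ gives $\UTC^{(2n-m)}(X)=0$, and \eqref{eq:skel} is an equality.
\end{example}

Theorem \ref{thm:seq} is not always optimal when $m$ is small. In that range the product structure of $X\times X$ can be exploited.

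\begin{proposition}\label{prop:small}
Let $X$ be a connected $d$-dimensional CW complex with $k$-connected universal cover, $k\ge1$. If $\cat_1(X)\le k$, then
$$\UTC(X)\le2\fl{\frac d{k+1}}.$$
\end{proposition}

\begin{proof}
We may assume that $X$ is simplicial. Let $u\colon X\to K(\pi,1)$ classify the universal cover. We first show that $u$ has a homotopy section.

Put $n=\cat_1(X)$. By Schwarz \cite{Sv}, $u$ factors up to homotopy through the $n$-dimensional Milnor space $B_n\pi$. Hence
$$u^*\colon H^{n+1}(\pi;A)\to H^{n+1}(X;A)$$
is zero for every $\pi$-module $A$. On the other hand, $K(\pi,1)$ can be built from $X$ by attaching cells of dimension at least $k+2$, and $n+1\le k+1$. So this homomorphism is injective. It follows that $\pi$ has cohomological dimension at most $n$. The obstructions to a homotopy section of $u$ lie in the groups $H^{i+1}(\pi;\pi_i(\tilde X))$ with $i\ge k+1$, and these vanish. Passing to universal covers, we obtain $\pi$-equivariant maps
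$$\tilde X\xrightarrow{\ \tilde u\ }E\pi\xrightarrow{\ \theta\ }\tilde X,$$
where $E\pi$ is contractible.

Let $a=\fl{d/(k+1)}$. Take the cover $N_0,\dots,N_a$ of $X$ and the complexes $L_i$ given by Lemma \ref{lem:stars}. The preimage $\tilde L_i\subset\tilde X$ of $L_i$ is a free $\pi$-complex of dimension at most $k$. As $\tilde X$ is $k$-connected, the inclusion $\tilde L_i\to\tilde X$ is equivariantly homotopic to the restriction of $\theta\tilde u$. Give $\tilde L_i\times\tilde L_j$ the diagonal action. Its two projections to $\tilde X$ are joined by equivariant homotopies
$$\pr_1\simeq\theta\tilde u\,\pr_1\simeq\theta\tilde u\,\pr_2\simeq\pr_2 .$$
The middle one exists because any two equivariant maps from a free $\pi$-complex to $E\pi$ are equivariantly homotopic. The resulting homotopy is an equivariant section of $\tilde X^I\to\tilde X\times\tilde X$ over $\tilde L_i\times\tilde L_j$. It descends to a section of $p$ over $q^{-1}(L_i\times L_j)$. Thus every $N_i\times N_j$ is admissible.

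Finally, let $\{\gamma_i\}$ be a partition of unity subordinate to $N_0,\dots,N_a$. Apply Lemma \ref{lem:product} to the functions $\gamma_i\circ\pr_1$ and $\gamma_j\circ\pr_2$ on $X\times X$. It yields a cover by $2a+1$ admissible open sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Theorems \ref{thm:skeletal} and \ref{thm:seq}, it remains to show that $\TC(X)\le m+2a$, where $d=a(k+1)+b$ and $0\le b\le k$.

If $m\ge b$, then $2d-m\le 2a(k+1)+k$, and Theorem \ref{thm:seq} gives the claim. If $m<b$, then $\cat_1(X)\le m<k$ by (c). Proposition \ref{prop:small} gives $\UTC(X)\le2a$, and the claim follows from \eqref{eq:skel}.
\end{proof}

\section{Spaces Attaining the Bound}\label{sec:sharp}

Throughout this section $k\ge1$ and $\kappa=k+1$. All our examples come from one construction, which fills the unused dimensions of a complex with products of $\kappa$-spheres.

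\begin{lemma}\label{lem:construct}
Let $Y$ be a finite connected CW complex of dimension at most $d$ with $k$-connected universal cover. Let $Y_1,\dots,Y_r$ be subcomplexes, $r\ge2$, and put $c_i=\dim Y_i$. Suppose that some product of $n$ zero-divisors in $H^*(Y^r;\F)$ is nonzero on $Y_1\times\dots\times Y_r$. Then there is a finite connected $d$-dimensional complex $X$ with $k$-connected universal cover such that $\pi_1(X)\cong\pi_1(Y)$, $\TCD_r(X)=\TCD_r(Y)$ and
$$\TC_r(X)\ge n+\sum_{i=1}^r\fl{\frac{d-c_i}{\kappa}}.$$
\end{lemma}

\begin{proof}
Let $P_i$ be the product of $\fl{(d-c_i)/\kappa}$ copies of $S^\kappa$, with the product cell structure, and let $P=P_1\vee\dots\vee P_r$. Put
$$X=(Y\times *)\cup\bigcup_{i=1}^r\,(Y_i\times P_i)\ \subset\ Y\times P.$$
Then $\dim X\le d$, and wedging on a $d$-disc at the end makes the dimension exactly $d$. The complex $X$ retracts onto $Y$ and arises from $Y$ by attaching cells of dimension at least $\kappa\ge2$. So the inclusion and the retraction are isomorphisms on $\pi_1$, and (b) gives $\TCD_r(X)=\TCD_r(Y)$. Likewise $\tilde X$ arises from $\tilde Y$ by attaching cells of dimension at least $k+1$, so it is $k$-connected.

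Let $Z=\prod_i(Y_i\times P_i)\subset X^r$. Each sphere factor of $P_i$ defines a class $w\in H^\kappa(X;\F)$, pulled back along $X\to P\to P_i\to S^\kappa$. It vanishes on $Y_j\times P_j$ for $j\ne i$. Choosing such a $j$, we get a zero-divisor $\pr_i^*w-\pr_j^*w$ which agrees with $\pr_i^*w$ on $Z$.

Multiply these zero-divisors, one for each sphere factor of each $P_i$, by the pullbacks to $X^r$ of the $n$ given ones. On $Z$ the result is, up to sign, the cross product of a nonzero class of $\prod Y_i$ with the top class of $\prod P_i$. It is nonzero by the K\"unneth theorem, and (d) applies.
\end{proof}

We apply this to wedges of two tori. Their fundamental groups were used by Rudyak \cite{Ru2} to realize all possible pairs $(\cat,\TC)$ by aspherical spaces.

\begin{corollary}\label{cor:tori}
Let $d\ge c\ge c'\ge0$ and $m=(r-1)c+c'$. There is a finite connected $d$-dimensional complex $X$ with $k$-connected universal cover such that $\TCD_r(X)=m$ and
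$$\TC_r(X)\ge m+(r-1)\fl{\frac{d-c}{\kappa}}+\fl{\frac{d-c'}{\kappa}}.$$
\end{corollary}

\begin{proof}
Let $Y=T^c\vee T^{c'}$. This is the classifying space of the right-angled Artin group whose graph is the disjoint union of complete graphs on $c$ and $c'$ vertices. By \cite{CP} for $r=2$ and \cite{GGY} in general, $\TC_r$ of a right-angled Artin group is the maximum of
$$|C_1|+\dots+|C_r|-|C_1\cap\dots\cap C_r|$$
over $r$-tuples of cliques. Here the maximum is $(r-1)c+c'$. So $\TCD_r(Y)=m$ by (a).

Put $Y_1=\dots=Y_{r-1}=T^c$ and $Y_r=T^{c'}$. Let $x$ and $y$ run through bases of the summands $H^1(T^c;\F)$ and $H^1(T^{c'};\F)$ of $H^1(Y;\F)$. The $m$ zero-divisors
$$\pr_i^*x-\pr_r^*x\quad(i<r),\qquad \pr_r^*y-\pr_1^*y$$
restrict to a basis of $H^1$ of the torus $Y_1\times\dots\times Y_r$. Their product is therefore nonzero on it, and Lemma \ref{lem:construct} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
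Fix $k$ and $m$. For $d\ge m/2$ write
$$\nu(d)=\min\left\{\fl{\frac{2d-m}{\kappa}},\ 2\fl{\frac d\kappa}\right\}.$$
Since $0\le\nu(d)\le2\fl{d/\kappa}$, we can write $\nu(d)=a_1+a_2$ with $0\le a_i\le\fl{d/\kappa}$. The numbers $d-\kappa a_1$ and $d-\kappa a_2$ are nonnegative, and their sum $2d-\kappa\nu(d)$ is at least $m$. So there are integers $0\le c_i\le d-\kappa a_i$ with $c_1+c_2=m$. Corollary \ref{cor:tori}, with $r=2$ and $\{c,c'\}=\{c_1,c_2\}$, gives a complex with $\TCD(X)=m$ and $\TC(X)\ge m+\nu(d)$. By Theorem \ref{thm:main} equality holds.

Now let $m\ge1$. The stated condition on $t$ is necessary by (a) and Theorem \ref{thm:main}. For sufficiency, note that $\nu(\lceil m/2\rceil)=0$. We claim that
$$\nu(e)\le\nu(e-1)+1\qquad\text{for } e>\lceil m/2\rceil.$$
From $e-1$ to $e$ the first term of the minimum grows by at most one, because $\kappa\ge2$. The second term changes only when $e=a\kappa$ for some integer $a$, and then it grows from $2a-2$ to $2a$. But in that case $\nu(e)\le\fl{(2a\kappa-m)/\kappa}\le2a-1$. This proves the claim.

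Hence each $t$ with $m\le t\le m+\nu(d)$ equals $m+\nu(e)$ for some $e$ with $\lceil m/2\rceil\le e\le d$. Take the extremal complex of dimension $e$ and wedge on a $d$-disc.
\end{proof}

\begin{theorem}\label{thm:seqsharp}
Let $r\ge2$, $k\ge1$ and $r(r-1)(k+1)\le m\le rd$. Some finite connected $d$-dimensional complex with $k$-connected universal cover and $\TCD_r=m$ gives equality in Theorem \ref{thm:seq}.
\end{theorem}

\begin{proof}
Let $c$ be the least integer with $c\ge m/r$ and $c\equiv d\pmod\kappa$. Then $c\le d$, and $c<m/r+\kappa\le m/(r-1)$. So $c'=m-(r-1)c$ satisfies $0\le c'\le c$. Since $\kappa$ divides $d-c$, the lower bound of Corollary \ref{cor:tori} equals $m+\fl{(rd-m)/\kappa}$.
\end{proof}

We do not know whether \eqref{eq:half} is optimal for each individual group $\pi$. Here are two situations in which it is.

\begin{example}\label{ex:abelian}
Let $\pi=\Z^n$ and $d\ge n\ge1$. As $\TC(\Z^n)=n$, inequality \eqref{eq:half} gives $\TC(X)\le d+\fl{n/2}$ for all $d$-dimensional $X$ with this fundamental group. To attain the bound, use Lemma \ref{lem:construct} with $k=1$ and $Y=T^n$. Let $Y_1,Y_2$ be complementary coordinate subtori with $c_1\in\{0,1\}$ and $c_1\equiv d\pmod 2$. The zero-divisors $\pr_1^*x-\pr_2^*x$, for $x$ in the standard basis of $H^1(T^n;\F)$, have nonzero product on $Y_1\times Y_2$. We obtain $X$ with
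$$\TC(X)\ge n+\frac{d-c_1}2+\fl{\frac{d-c_2}2}=d+\fl{\frac n2}.$$
\end{example}

\begin{example}
Let $\pi_1(X)=\Z/2$ and $\dim X=d$. Costa and Farber \cite{CF} proved that $\TC(X)\le2d-1$. The classifying map of $X$ deforms into $\RP^d$, so (a), (b) and \eqref{eq:half} give
$$\TC(X)\le d+\fl{\tfrac12\TC(\RP^d)}.$$
For $d=3$ and $d=7$ one has $\TC(\RP^d)=d$ by \cite{FTY}, and the bounds $5$ and $13$ become $4$ and $10$. Both are attained. Apply Lemma \ref{lem:construct} with $k=1$, $Y=Y_1=\RP^d$ and $Y_2$ a point, using the $d$-th power of the nonzero zero-divisor of degree one over $\F_2$.
\end{example}

\section{Towers of Arbitrary Fibrations}\label{sec:general}

We now drop the assumption that $q$ is a covering, and take the connectivity of its fibre into account. We use the following form of the Kolmogorov--Ostrand trick, taken from \cite{Dr1}; see also \cite[Lemma 3.3 and Theorem 3.4]{FGLO2}. An open cover $U_0,\dots,U_m$ of a normal space extends, for any $l\ge0$, to an open cover $U_0,\dots,U_{m+l}$ in which every point lies in at least $l+1$ sets, each new set being a disjoint union of open subsets of the original ones.

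\begin{theorem}\label{thm:general}
Let $B$ be a $d$-dimensional CW complex, and let $0\le c\le k$. Suppose that $p\colon E\to\overline B$ is a fibration with $(k-1)$-connected fibres and that $q\colon\overline B\to B$ is a fibration with $(c-1)$-connected fibres. Then
$$\secat(q\circ p)\le\frac{(k-c)\,\secat(q)+d}{k+1}.$$
\end{theorem}

\begin{proof}
We may assume that $B$ is simplicial. Let $m=\secat(q)$. Lemma \ref{lem:stars} and obstruction theory give $(c+1)m\le d$. Put
$$l=\fl{\frac{d-(c+1)m}{k+1}}\ge0.$$
We must show that $\secat(q\circ p)\le m+l$.

Choose open sets $U_0,\dots,U_{m+l}$, with sections $s_i\colon U_i\to\overline B$ of $q$, such that every point lies in at least $l+1$ of them. The $(l+1)$-fold intersections of these sets cover $B$. After subdividing, we may thus assume that every closed simplex $\sigma$ lies in at least $l+1$ of the $U_i$. Define
$$E_{\sigma,i}=\begin{cases}p^{-1}(s_i(\sigma))&\text{if }\sigma\subset U_i,\\ (q\circ p)^{-1}(\sigma)&\text{otherwise.}\end{cases}$$
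The projection $E_{\sigma,i}\to\sigma$ is a fibration. Its fibres are $(k-1)$-connected in the first case and $(c-1)$-connected in the second. If $\tau$ is a face of $\sigma$, then $E_{\tau,i}\subset E_{\sigma,i}$.

Let $J\to B$ be the fibrewise join of $m+l+1$ copies of $q\circ p$, with Milnor's topology. Its points are formal convex combinations $\sum t_ie_i$ of points in one fibre. Let $J_\sigma\subset J$ be the fibrewise join of $E_{\sigma,0},\dots,E_{\sigma,m+l}$. It is a fibration over $\sigma$, and $J_\tau\subset J_\sigma$ whenever $\tau\subset\sigma$.

A join of spaces of connectivities $n_i-1$ is $\big(\sum(n_i+1)-2\big)$-connected \cite[Lemma 2.3]{Mi1}. For a fibre of $J_\sigma$ the sum is at least
$$(l+1)(k+1)+m(c+1)\ge d+1,$$
so this fibre is $(d-1)$-connected. By induction over the skeleta we can therefore construct a section of $J$ which maps each simplex $\sigma$ into $J_\sigma$. The $m+l+1$ open sets on which its coordinates $t_i$ are positive cover $B$, and $e_i$ is a section of $q\circ p$ over the $i$-th of them.
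\end{proof}

\begin{corollary}\label{cor:map}
Let $0\le c\le k$ and let $u\colon X\to Y$ be a $(k+1)$-equivalence of $c$-connected CW complexes, with $\dim X=d$. Then, for $r\ge2$ and $\TC_r(Y)$ finite,
$$\TC_r(X)\le\frac{(k-c)\,\TC_r(Y)+rd}{k+1}.$$
\end{corollary}

\begin{proof}
Let $q\colon\overline B\to X^r$ be the pullback of $Y^I\to Y^r$ along $u^r$. Its fibre $(\Omega Y)^{r-1}$ is $(c-1)$-connected, and $\secat(q)\le\TC_r(Y)$. The natural map $X^I\to\overline B$ is equivalent on fibres to the $k$-equivalence $(\Omega u)^{r-1}$. Replace this map by a fibration $p$ and apply Theorem \ref{thm:general}.
\end{proof}

\begin{remark}
For $r=2$ and $2d\le k+(c+1)\TC(Y)$, Corollary \ref{cor:map} gives $\TC(X)\le\TC(Y)$, which is the conclusion of \cite[Theorem 3(a)]{GV}. Theorem \ref{thm:Dr} is the case $c=0$ of Theorem \ref{thm:general} in which $q$ is the universal cover and $p$ is the based path fibration of $\tilde X$.

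Theorem \ref{thm:general} also sharpens Schwarz's inequality $\secat\le\secat_k+\fl{d/(k+1)}$ for the $k$-dimensional genus $\secat_k$ of a fibration \cite[Proposition 19]{Sv}; see \cite{ADDD} for a recent account. Take for $q$ the Moore--Postnikov stage whose fibre has trivial homotopy groups in degrees $\ge k$. Then $\secat(q)=\secat_k(q)\le\secat_k(q\circ p)$, the equality being due to Schwarz. We obtain $\secat\le(k\,\secat_k+d)/(k+1)$.
\end{remark}

\section{Appendix: Open Covers}\label{sec:appendix}

We prove here the two lemmas on covers used above. The first is standard; compare the treatment of complements of skeleta in \cite{OS,FGLO2}.

\begin{lemma}\label{lem:stars}
Let $K$ be a simplicial complex and $k\ge0$. There are open sets $N_0,N_1,\ldots\subset K$ with the following properties.
\begin{enumerate}
\item $N_j$ deformation retracts onto a complex $L_j$ of dimension at most $k$.
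\item $N_j$ contains the interior of every simplex $\sigma$ with $\fl{\dim\sigma/(k+1)}=j$.
\item $N_j$ misses every simplex of dimension less than $j(k+1)$.
\end{enumerate}
In particular, the sets $N_j$ with $j\le\fl{e/(k+1)}$ cover $K^{(e)}$.
\end{lemma}

\begin{proof}
In the barycentric subdivision of $K$, let $L_j$ be the full subcomplex spanned by the barycentres of the simplices $\sigma$ with $\fl{\dim\sigma/(k+1)}=j$. Let $N_j$ be the union of the open stars of these barycentres. A chain of such simplices has at most $k+1$ members, so $\dim L_j\le k$. Shrinking the other barycentric coordinates to zero and rescaling deforms $N_j$ onto $L_j$. The open star of the barycentre of $\sigma$ contains the interior of $\sigma$, and meets only those simplices of $K$ which contain $\sigma$. This gives (2) and (3).
\end{proof}

The second lemma is the argument behind the product inequality \cite[Theorem 11]{Far}. We keep track of the number of sets that it really uses.

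\begin{lemma}\label{lem:product}
Let $\{\alpha_i\}$ and $\{\beta_j\}$ be finite families of continuous nonnegative functions on a space $Z$, neither of which has a common zero. Let $S(x)$ and $T(x)$ be the sets of indices at which $\alpha_i(x)$ and $\beta_j(x)$, respectively, are largest. If $|S(x)|+|T(x)|\le n+2$ for all $x$, then $Z$ is covered by $n+1$ open sets, each a disjoint union of open subsets of sets of the form $\{\alpha_i>0\}\cap\{\beta_j>0\}$.
\end{lemma}

\begin{proof}
For nonempty index sets $S$ and $T$, let $W(S,T)$ be the open set of points $x$ at which each product $\alpha_i(x)\beta_j(x)$ with $(i,j)\in S\times T$ is positive and exceeds each product with $(i,j)\notin S\times T$. It lies in $\{\alpha_i>0\}\cap\{\beta_j>0\}$ for any $(i,j)\in S\times T$. Every $x$ belongs to $W(S(x),T(x))$.

If $(S,T)\ne(S',T')$ and $|S|+|T|=|S'|+|T'|$, then neither of $S\times T$ and $S'\times T'$ contains the other. Hence $W(S,T)$ and $W(S',T')$ are disjoint. The sets
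$$W_h=\bigsqcup_{|S|+|T|=h+2}W(S,T),\qquad h=0,\dots,n,$$
form the required cover.
\end{proof}

\end{document}
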